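# A Short Proof that Cograph Deletion Can Be Solved in $O^*((2+\epsilon)^k)$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cograph Deletion problem asks for at most $k$ edges whose removal leaves a graph with no induced $P_4$. Lafond and Sarrazin showed that it can be solved in time $O^*((2+\epsilon)^k)$ for every $\epsilon>0$. Their proof uses modular decomposition, a Ramsey-type theorem on prime graphs, and a separate analysis of each subgraph that this theorem produces.

We give a short proof that needs none of these. By looking at two vertices whose neighborhoods differ the most, we show that a large graph that is connected and complement-connected has a $P_4$ split by many vertices, or only large cuts, or a long shortest path. Each outcome can be branched on directly. The proof is self-contained, and the degree of the polynomial factor does not depend on $\epsilon$.

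## 1 Introduction

A cograph is a graph that does not contain $P_4$, the path on four vertices, as an induced subgraph. In the Cograph Deletion problem we receive a graph $G$ and an integer $k$, and must decide whether removing at most $k$ edges can turn $G$ into a cograph.

Branching on the three edges of a $P_4$ solves the problem in time $O^*(3^k)$ [1], where $O^*$ suppresses polynomial factors. Nastos and Gao [8] lowered the base to $2.562$, and Tsur [10] lowered it to $2.303$ with computer-generated rules. Lafond and Sarrazin [7] then reached $2+\epsilon$ for every $\epsilon>0$.

Their proof first reduces the problem to vertex-weighted prime graphs. It then applies the theorem of Chudnovsky, Kim, Oum and Seymour [2], which finds one of seven structures, or its complement, in every large prime graph. Each structure receives its own branching rules, and long induced paths require a further extensive case analysis.

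We prove the same bound from one elementary observation. In a connected and complement-connected graph, the largest value of $|N(u)\setminus N[v]|$ is attained by two vertices of a common induced $P_4$. If this value is large, many vertices see that $P_4$ in a nonuniform way, and a single rule exploits them. If it is small, double counting shows that the graph is nearly complete or has bounded degree. In the first case every solution is expensive enough to pay for trying all cuts. In the second case the graph has a long *shortest* path, which is much easier to handle than an arbitrary induced path.

The paper establishes the following.

1. A structure theorem with three outcomes (Theorem 3), which takes the place of both modular decomposition and the theorem of [2].
2. An $O^*((2+\epsilon)^k)$ time algorithm for Cograph Deletion (Theorem 9). Its polynomial factor has degree independent of $\epsilon$, whereas the algorithm of [7] searches for subgraphs in time $n^{O(c)}$ with $c$ depending on $\epsilon$.

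The characterization in [7] of the $\mathcal H$-free editing problems that reduce to prime graphs is a separate result, which we neither use nor reprove.

**Related work.** We use no result of [7], but several ideas come from there: the branching vector with two entries $1$ and $2^t$ entries $t$, the way of counting leaves in the recursion tree, and the use of the vectors $(1,2,2)$ and $(1,2,3,3)$ on a path, with exchange arguments at vertices of degree two.

Branching on a $P_4$ together with a fifth vertex goes back to Nastos and Gao [8]. The rule of Lemma 4 resembles the sunflower branching in the Sparsification Lemma [5]. Lemma 2 is a quantitative form of Seinsche's theorem [9] that a connected and complement-connected graph on at least two vertices has an induced $P_4$. We have not seen this form elsewhere.

The recently announced subexponential algorithms for 3-SAT have led to subexponential parameterized algorithms for Cluster Editing and for vertex deletion problems [3, 6, 11]. We are not aware of such a result for Cograph Deletion, and our proof is independent of that work.

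## 2 Preliminary notions

Graphs are finite and simple, and $n$ is the number of vertices. We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. A graph $G$ is *complement-connected* if its complement $\overline G$ is connected. A *cut* is the set of edges between the two parts of a partition of $V(G)$ into two nonempty sets.

**Cographs.** Induced subgraphs of cographs are cographs. The complement of a $P_4$ is a $P_4$, so a $P_4$ is connected and complement-connected. Hence the disjoint union of two cographs is a cograph, and so is their *join*, which has all edges between the two. Each component of a cograph has diameter at most two, since shortest paths are induced.

**Solutions.** A *solution* of $G$ is a spanning subgraph $H$ that is a cograph. It *keeps* the edges of $E(H)$ and *deletes* the other edges of $G$. It is *optimal* if it deletes as few edges as possible, and $opt(G)$ denotes that number. No solution keeps all three edges of an induced $P_4$ of $G$.

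**Safe lists.** A list $S$ of nonempty subsets of $E(G)$ is *safe* if some optimal solution deletes all edges of some member of $S$. Every $F\subseteq E(G)$ satisfies $opt(G)\le |F|+opt(G-F)$, with equality if an optimal solution deletes all of $F$. So a safe list satisfies
$$opt(G)=\min_{F\in S}\bigl(|F|+opt(G-F)\bigr).\tag{1}$$
For $\beta>1$, the list $S$ is *$\beta$-good* if it is safe and $\sum_{F\in S}\beta^{-|F|}\le1$. A $2$-good list is $\beta$-good for every $\beta\ge2$.

## 3 The generic algorithm

Fix $\beta>1$ and an integer $C\ge1$. Suppose that a routine **branch** assigns a $\beta$-good list to every connected and complement-connected graph with more than $C$ vertices. We call the routine *efficient* if, given $k$, it can output the members of size at most $k$ in polynomial time per member, plus polynomial overhead.

**Algorithm 1.** For $k\ge0$, the value $f(G,k)$ is computed as follows.

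1. If $n\le C$, find $opt(G)$ by trying all edge sets, and return $\min\{k+1,opt(G)\}$.
2. If $G$ or $\overline G$ is disconnected, let $A$ be the vertex set of one of its components, and let $B=V(G)\setminus A$. Return $\min\{k+1,\ f(G[A],k)+f(G[B],k)\}$.
3. Otherwise, return the minimum of $k+1$ and of the values $|F|+f(G-F,k-|F|)$ over the members $F$ of **branch**$(G)$ with $|F|\le k$.

**Theorem 1.** *Algorithm 1 returns $\min\{k+1,opt(G)\}$. If* **branch** *is efficient, it runs in time $2^{O(C^2)}\beta^k(n+k)^{O(1)}$.*

*Proof.* In step 2 we have $opt(G)=opt(G[A])+opt(G[B])$. Indeed, a solution of $G$ restricts to solutions of $G[A]$ and $G[B]$. Conversely, solutions of these two graphs combine, by disjoint union or by join, into a solution of $G$ with no further deletion. With (1), this gives correctness by induction on $n+k$.

By the same induction, the recursion tree has at most $n\beta^k$ leaves. This is clear if no recursive call is made. Step 2 gives at most $|A|\beta^k+|B|\beta^k=n\beta^k$ leaves, and step 3 gives at most $\sum_F n\beta^{k-|F|}\le n\beta^k$. The depth is at most $n+k$. Each node takes polynomial time, plus polynomial time per child, plus time $2^{O(C^2)}$ if step 1 applies. ∎

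## 4 Using three unavoidable structures for cograph deletion

It remains to construct **branch** for $\beta=2+\epsilon$. We may assume that $0<\epsilon\le1$. Let $t$ be the least positive integer with
$$\frac2\beta+\Bigl(\frac2\beta\Bigr)^t\le1,\tag{2}$$
and put $s=3t$ and $C=(2s)^9$. Since $2/\beta\ge 2/3$, we also have $(2/\beta)^t\le1/2$.

### 4.1 The unavoidable structures

A *splitter* of an induced $P_4$ is a vertex outside it that has both a neighbor and a non-neighbor in it. For distinct vertices $u,v$, let
$$D(u,v)=N(u)\setminus N[v],$$
and let $\mu$ be the maximum size of such a set in $G$.

**Lemma 2.** *If $G$ is connected and complement-connected and $n\ge2$, then $G$ has an induced $P_4$ with at least $\mu-2$ splitters.*

*Proof.* Choose $u,v$ with $|D(u,v)|=\mu$. Complementation turns $D(u,v)$ into $D(v,u)$, and it preserves the vertex sets of induced $P_4$s and their splitters. We may therefore assume that $u$ and $v$ are nonadjacent.

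Suppose that they have a common neighbor $z$. Then $u\in D(z,v)\setminus D(u,v)$, so by maximality there is a vertex $x\in D(u,v)\setminus D(z,v)$. This vertex is adjacent to $u$ but to neither $z$ nor $v$. Thus $x-u-z-v$ is an induced $P_4$.

Suppose instead that they have no common neighbor. Then a shortest path from $u$ to $v$ has at least four vertices. Replace $v$ by the fourth vertex of this path. The set $D(u,v)$ equals $N(u)$ both before and after this change.

In either case, an induced $P_4$ contains two vertices $u,v$ with $|D(u,v)|=\mu$. At most two members of $D(u,v)$ lie on it, and all the others are splitters. ∎

**Theorem 3.** *Let $G$ be connected and complement-connected, with $n>(2s)^9$. Then at least one of the following holds:*

1. *some induced $P_4$ has at least $s-1$ splitters;*
2. *every cut has at least $n-3s-1$ edges;*
3. *some two vertices are at distance $10$.*

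*An outcome that holds can be identified in polynomial time, together with the $P_4$ or the two vertices.*

*Proof.* If $\mu>s$, Lemma 2 gives outcome 1. So assume that $\mu\le s$.

If all degrees are less than $2s$, then at most $(2s)^9$ vertices lie within distance $9$ of any given vertex. Since $G$ is connected, outcome 3 holds.

Otherwise, let $v$ have $p\ge2s$ neighbors and $q=n-1-p$ non-neighbors. We count the edges between these two sets. Each neighbor $z$ is incident to $|D(z,v)|\le s$ of them. Each non-neighbor $y$ is incident to $p-|D(v,y)|\ge p/2$ of them. Hence $qp/2\le ps$, so $q\le2s$ and $p\ge n-2s-1$.

Now take any cut, and a vertex $u$ on the side not containing $v$. The set $N(v)\cap N[u]$ has at least $p-s$ vertices. Each such vertex $z$ gives a path $v-z-u$, which is the single edge $vu$ if $z=u$. These paths are edge-disjoint, and each contains an edge of the cut. This gives outcome 2.

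All the choices made here and in Lemma 2 take polynomial time. ∎

### 4.2 A $P_4$ with many splitters

**Lemma 4.** *If an induced $P_4$ has at least $s-1$ splitters, then $G$ has a $\beta$-good list.*

*Proof.* Let $P=a-b-c-d$ be this path. To each splitter $z$ we assign a path $Q_z$ of which no solution keeps all edges. Up to reversing $P$, the table covers all $14$ possible neighborhoods of $z$ in $P$.

| Neighbors of $z$ in $P$ | $Q_z$ |
|---|---|
| $\{a\}$ | $z-a-b-c$ |
| $\{b\}$ or $\{a,b\}$ | $z-b-c-d$ |
| $\{a,c\}$ or $\{a,b,c\}$ | $a-z-c-d$ |
| $\{a,d\}$ or $\{a,b,d\}$ | $a-z-d-c$ |
| $\{b,c\}$ | $a-b-z-c-d$ |

In the first four rows, $Q_z$ is an induced $P_4$. In the last row, a subgraph keeping all of $Q_z$ contains the induced path $a-b-c-d$ if it keeps $bc$, and the induced path $a-b-z-c$ if it deletes $bc$.

Each $Q_z$ consists of at most two edges of $P$ and one or two edges from $z$ to $P$. There are three pairs of edges of $P$, and at least $3t-1$ splitters. So we can find two edges $e,e'$ of $P$ and a set $Z$ of $t$ splitters whose paths use no other edge of $P$.

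Our list consists of $\{e\}$, $\{e'\}$, and every set formed by choosing, for each $z\in Z$, one edge of $Q_z$ incident to $z$. A solution that keeps $e$ and $e'$ must delete such an edge for each $z\in Z$, so the list is safe. Besides the two singletons, it has at most $2^t$ members, each of size $t$. It is $\beta$-good by (2). ∎

### 4.3 Graphs with only large cuts

**Lemma 5.** *If $G$ is complement-connected, $n>C$, and every cut has at least $r=n-3s-1$ edges, then $G$ has a $\beta$-good list whose members all have size $r$.*

*Proof.* Deleting edges preserves complement-connectivity, so by Lemma 2 every solution is disconnected. Thus every solution deletes a whole cut, and we get a safe list by selecting $r$ edges from each cut.

There are fewer than $2^{n-1}$ cuts, and $n>C$ implies $r\ge s^2=3st$. Therefore the list is $\beta$-good, because
$$2^{n-1}\beta^{-r}=2^{3s}(2/\beta)^r\le2^{3s}(1/2)^{3s}=1. \qquad ∎$$

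### 4.4 Long shortest paths

In this subsection, $P=v_0-v_1-\dots-v_{10}$ is a shortest path between its ends. Thus $P$ is induced, and the neighbors in $P$ of any other vertex lie among three consecutive vertices. We first treat the case in which all three are neighbors.

**Lemma 6.** *If $v_{i-1},v_i,v_{i+1}$ have a common neighbor $w$ for some $3\le i\le7$, then $G$ has a $2$-good list.*

*Proof.* Consider a solution. If $v_{i-1}$ and $v_{i+1}$ lie in the same component, then that component contains neither $v_{i-2}$ nor $v_{i+2}$, since each is at distance three in $G$ from one of them. So both $v_{i-2}v_{i-1}$ and $v_{i+1}v_{i+2}$ are deleted.

Otherwise, the solution deletes one of the four cuts of $G[\{v_{i-1},v_i,v_{i+1},w\}]$ that separate $v_{i-1}$ from $v_{i+1}$. These cuts have sizes $2,2,3,3$. The five edge sets form a safe list, and $3\cdot\frac14+2\cdot\frac18=1$. ∎

A *wing* of an induced three-vertex path is an edge that extends it, at either end, to an induced $P_4$. A solution that keeps both edges of the path deletes all of its wings.

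For $2\le i\le8$, let $W_i$ be the set of wings of $v_{i-1}-v_i-v_{i+1}$. It contains two edges of $P$, and we call $v_i$ *rich* if $|W_i|\ge3$. A *fork* of $v_i$ is a vertex $x\in N(v_{i-1})\setminus N[v_i]$ such that $x-v_{i-1}-v_i$ has at least two wings in the graph $G-v_iv_{i+1}$.

**Lemma 7.** *Let $3\le i\le7$. Then $G$ has a $2$-good list in each of the following cases:*

1. *$v_i$ is rich and has a fork;*
2. *$v_i$ has degree two and has no fork.*

*Proof.* Write $a,b,c$ for $v_{i-1},v_i,v_{i+1}$. In both cases we put $\{ab\}$ and $W_i$ in the list. These cover the solutions that delete $ab$ and those that keep both $ab$ and $bc$. It remains to consider an optimal solution $H$ that keeps $ab$ and deletes $bc$.

*Case 1.* Let $x$ be a fork, and let $W$ be the set of wings of $x-a-b$ in $G-bc$. Since $H$ is a solution of $G-bc$, it deletes $ax$ or all of $W$. We add $\{bc,ax\}$ and $\{bc\}\cup W$ to the list. The four members have sizes at least $1,3,2,3$, and $\frac12+\frac18+\frac14+\frac18=1$.

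*Case 2.* Let $A=N[a]$, taken in $G$. Obtain $H'$ from $H$ by removing all edges that leave $A$ and restoring all edges of $G$ incident to $a$. Then $H'$ is the disjoint union of $H-A$ with the join of $a$ and $H[A\setminus\{a\}]$. Hence $H'$ is a solution.

We claim that $H'$ is optimal. Let $xy$ be an edge of $H$ with $x\in A$ and $y\notin A$. The only neighbor of $b$ in $G-bc$ is $a$, so $x\notin\{a,b\}$ and $y-x-a-b$ is an induced path of $G-bc$. Therefore $H$ deletes $ax$, and this edge is restored in $H'$. Moreover, $xy$ is a wing of $x-a-b$ in $G-bc$. Since $x$ is not a fork, it is incident to no other edge of $H$ leaving $A$. So $xy\mapsto ax$ is an injection from the removed edges to the restored edges, which proves the claim.

The edges $bc$ and $v_{i-2}v_{i-3}$ both leave $A$, so $H'$ deletes them. We add this pair to the list. The three members have sizes at least $1,2,2$, and $\frac12+\frac14+\frac14=1$. ∎

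**Corollary 8.** *If two vertices of $G$ are at distance $10$, then a $2$-good list can be computed in polynomial time.*

*Proof.* Let $P$ be a shortest path between them. We may assume that Lemma 6 does not apply. We first show that, for $3\le i\le7$,
$$\text{if $v_i$ has degree at least three, then $v_{i-1}$ or $v_{i+1}$ is rich.}\tag{3}$$
Let $w$ be a neighbor of $v_i$ outside $P$. It is not adjacent to both $v_{i-1}$ and $v_{i+1}$, so $v_i$ is its first or its last neighbor on $P$. Accordingly, $v_iw$ is a third member of $W_{i-1}$ or of $W_{i+1}$. This proves (3).

Suppose that $v_i$ is rich for some $3\le i\le7$. If it has degree two, then one of the two cases of Lemma 7 applies. Otherwise, by (3) and after possibly reversing $P$, the vertex $v_{i-1}$ is also rich. The wings in $W_{i-1}$ other than $v_iv_{i+1}$ remain wings when that edge is removed. So $v_{i-2}$ is a fork of $v_i$, and the first case of Lemma 7 applies.

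Finally, suppose that none of $v_3,\dots,v_7$ is rich. By (3), the vertices $v_4,v_5,v_6$ have degree two. The only candidate for a fork of $v_6$ is then $v_4$, but $v_4-v_5-v_6$ has just one wing in $G-v_6v_7$. So the second case of Lemma 7 applies to $v_6$.

All these conditions can be tested, and the lists built, in polynomial time. ∎

The main result now follows.

**Theorem 9.** *For every $\epsilon>0$, Cograph Deletion can be solved in time $O^*((2+\epsilon)^k)$. The degree of the polynomial factor is independent of $\epsilon$.*

*Proof.* Let **branch** identify an outcome of Theorem 3, and return the list of Lemma 4, Lemma 5 or Corollary 8 accordingly. Each of these lists is $\beta$-good.

The routine is efficient. The lists of Lemmas 4 and 5 can be enumerated in polynomial time per member. Their members of size $t$ or $r$, respectively, are not enumerated at all when that size exceeds $k$. The list of Corollary 8 takes polynomial time in total. None of these polynomials depends on $\epsilon$.

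We may assume that $k\le n^2$, so Theorem 1 gives the running time $2^{O(C^2)}(2+\epsilon)^kn^{O(1)}$. ∎

**Remark 10 (vertex weights).** The setting of [7] also allows positive integer vertex weights $\omega$, where deleting $uv$ costs $\omega(u)\omega(v)$. This version follows by an averaging argument, of the kind used for modules in [4, 7].

Cap all weights at $k+1$, which does not change the answer. Replace each vertex $v$ by $\omega(v)$ pairwise nonadjacent copies, joining the copies of adjacent vertices completely. Copying vertices in this way creates no induced $P_4$ in a cograph, so a weighted solution gives an unweighted solution of the same cost. Conversely, restrict an unweighted solution to one uniformly random copy of each vertex. The result is a weighted solution whose expected cost is the number of edges deleted. The two optima are therefore equal. The new graph has at most $n(k+1)$ vertices, and the polynomial factor in $k$ is absorbed by using $\epsilon/2$ in place of $\epsilon$.

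## 5 Conclusion

The dependence on $\epsilon$ in this proof is explicit. From (2) we get $t=O(\epsilon^{-1}\log(2/\epsilon))$, so the threshold $C$ is $O(\epsilon^{-10})$. Taking $\epsilon=k^{-1/21}$ in the proof of Theorem 9 gives a single algorithm with running time $2^{k+O(k^{20/21})}n^{O(1)}$. We have not optimized the constants, and they remain too large for practical use.

The rules for long paths already have branching factor $2$, so only Lemmas 4 and 5 need $\epsilon$. It would be interesting to remove it there while keeping the argument short. Theorem 3 does not refer to deletions, so it may also be useful for Cograph Editing.
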